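\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A complete intersection theorem for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Psi_r(n,L)$ be the largest number of $r$-cliques in an $n$-vertex graph in which the intersection size of any two $r$-cliques lies in $L$. For $L=\{t,t+d,\dots,r-d\}$, Zhao and Zhang determined $\Psi_r(n,L)$ when $n$ is sufficiently large. For $d=1$ we determine $\Psi_r(n,L)$ for all $n$, $r$ and $t$, which gives an analogue of the Ahlswede--Khachatrian theorem for cliques. This answers a question of Helliar and Liu about the range of their Erd\H{o}s--Ko--Rado theorem for cliques; for fixed $t$, that range begins at $n=(\sqrt e+o(1))r^{3/2}$. For every fixed $d\ge2$ and all $r$ and $t$, we determine the range of the formula of Zhao and Zhang up to a factor polylogarithmic in $r$.
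\end{abstract}

\section{Introduction}
Generalized Tur\'an problems ask how many copies of one graph can occur when certain other graphs are forbidden. The subject goes back to Zykov~\cite{Zykov} and Erd\H{o}s~\cite{Erdos}, and was developed systematically by Alon and Shikhelman~\cite{AS}. We consider a problem of this kind, proposed by Helliar and Liu~\cite{HL}, in which the forbidden graphs are pairs of cliques with a wrong intersection size.

We first fix some notation. We identify a clique with its vertex set and write $N(K_r,G)$ for the number of $r$-cliques in $G$. The join of $G$ and $H$ is denoted by $G+H$, and the $k$-partite Tur\'an graph on $m$ vertices by $T(m,k)$. Put $\pi(m,k):=N(K_k,T(m,k))$ and $\pi(m,0):=1$. Logarithms are natural. For $L\subset[0,r-1]$, a graph is \emph{$(K_r,L)$-intersecting} if $|A\cap B|\in L$ for all distinct $r$-cliques $A,B$. When $L=[t,r-1]$ we call it \emph{$(K_r,t)$-intersecting}. Let $\Psi_r(n,L)$ be the maximum of $N(K_r,G)$ over all $(K_r,L)$-intersecting graphs on $n$ vertices.

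The Deza--Erd\H{o}s--Frankl theorem~\cite{DEF} gives $\Psi_r(n,L)=O(n^{|L|})$. Zhao and Zhang~\cite{ZZ} showed that, for $|L|\ge2$, this order is attained exactly when $L\cup\{r\}$ is an arithmetic progression, that is, when
\begin{equation}\label{eq:L}
L=\{t,t+d,\dots,t+(s-1)d\},\qquad r=t+sd.
\end{equation}
They also found the exact value in this case. Let $\hat T(m,s,d)$ be obtained from $T(m,s)$ by replacing each vertex with a $d$-clique, and let $G_{n,r,L}:=K_t+\hat T(\lfloor (n-t)/d\rfloor,s,d)$.

\begin{theorem}[\cite{ZZ}; the case $d=1$ is from \cite{HL}]\label{thm:ZZ}
If $r$ and $L$ are as in \eqref{eq:L}, $s\ge 2$, and $n$ is sufficiently large in terms of $r$, then
\begin{equation}\label{eq:formula}
\Psi_r(n,L)=N(K_r,G_{n,r,L})=\pi(\lfloor (n-t)/d\rfloor,s).
\end{equation}
\end{theorem}

Let $n_0(r,L)$ be the least integer $n_0\ge r$ such that \eqref{eq:formula} holds for all $n\ge n_0$. The proofs in \cite{HL,ZZ} use the Deza--Erd\H{o}s--Frankl theorem and need $n$ to be at least exponential in $r$. Helliar and Liu asked for the optimal threshold when $d=1$. Related results for large $n$ appear in \cite{GP,LW,ZCGZ}, and Zhan, Wang and Lu~\cite{ZWL} recently gave an asymptotic version of Theorem~\ref{thm:ZZ} for multiple intersections.

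Our first result removes the assumption on $n$ when $d=1$. For $0\le i<r-t$ and $n\ge r+i$, let
\[
G_i:=K_{t+2i}+T(n-t-2i,\,r-t-i).
\]
For $n\ge 2r-t$, let $G_{r-t}$ consist of $K_{2r-t}$ and $n-2r+t$ isolated vertices. Every $r$-clique of $G_i$ has at least $t+i$ vertices in the fixed $K_{t+2i}$, so $G_i$ is $(K_r,t)$-intersecting. Here $G_0=G_{n,r,L}$, and $G_1$ is the extremal graph in the Hilton--Milner-type theorem of \cite{ZZ}. These graphs play the role of the extremal families in the complete intersection theorem of Ahlswede and Khachatrian~\cite{AK}.

\begin{theorem}\label{thm:complete}
Let $n\ge r>t\ge1$, and let $G$ be an $n$-vertex $(K_r,t)$-intersecting graph with clique number $r+i$, where $i\ge 0$. Then $i\le r-t$ and $N(K_r,G)\le N(K_r,G_i)$. If $i<r-t$, then equality holds only for $G\cong G_i$. Consequently,
\[
\Psi_r(n,[t,r-1])=\max_{0\le i\le\min\{r-t,\,n-r\}}N(K_r,G_i).
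\]
\end{theorem}

In particular, the case $t=1$ gives the maximum number of $r$-cliques in a $2K_r$-free graph for all $n$ and $r$. Theorem~\ref{thm:complete} reduces the question of Helliar and Liu to a comparison of explicit numbers. The answer differs in order from the threshold $(t+1)(r-t+1)$ for set systems~\cite{Wilson} when $t=o(\sqrt r)$.

\begin{corollary}\label{cor:threshold}
As $k:=r-t\to\infty$, uniformly in $t\ge1$,
\[
n_0(r,[t,r-1])=(1+o(1))\,\frac k2\left(et+\sqrt{e^2t^2+4ek}\right).
\]
\end{corollary}

Our second result treats $d\ge2$. This is the clique version of the uniform eventown problem; see \cite{CP,FT} for the problem on set systems.

\begin{theorem}\label{thm:AP}
For every $d\ge2$ there is a constant $C_d$ such that the following statements hold for all $t\ge0$, $s\ge1$, $r\ge3$ and $L$ satisfying \eqref{eq:L}.
\begin{enumerate}[(1)]
\item If $n-t\ge C_d(r-t)(t+\log^{4d}r)$, then \eqref{eq:formula} holds, and the $r$-cliques of any extremal graph are those of a copy of $G_{n,r,L}$.
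\item If $d=2$, then the same conclusion holds whenever $n-t\ge C_2(r-t)\log^8r$.
\item If $d\ge3$ and $t\ge1$, then \eqref{eq:formula} fails for $n=(r-t)(t+2)$.
\end{enumerate}
\end{theorem}

Thus, up to a factor $O_d(\log^{4d}r)$, the ratio $(n_0-t)/(r-t)$ is $1$ for $d=2$ and $t+1$ for $d\ge3$. When $d\ge3$ and $t\ge\log^{4d}r$, this determines $n_0$ up to a factor depending only on $d$. We have not been able to remove the logarithms in the remaining cases.

\paragraph{Organization of the paper.}
Theorem~\ref{thm:complete} and Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:complete}. Theorem~\ref{thm:AP} is proved in Section~\ref{sec:AP}. Section~\ref{sec:remarks} lists some open problems.

\section{The maximum number of $r$-cliques in a $(K_r,t)$-intersecting graph}\label{sec:complete}
We use the following classical theorem.

\begin{theorem}[Zykov~\cite{Zykov}, Erd\H{o}s~\cite{Erdos}]\label{thm:zykov}
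If $G$ is an $m$-vertex $K_{k+1}$-free graph, then $N(K_j,G)\le N(K_j,T(m,k))$ for every $j$. If $2\le j\le k\le m$, then equality holds only for $G\cong T(m,k)$.
\end{theorem}

We also need the estimate
\begin{equation}\label{eq:ratio}
\pi(m,j-1)\le\frac{e}{\lfloor m/j\rfloor}\,\pi(m,j)\qquad(1\le j\le m).
\end{equation}
This is clear for $j=1$. For $j\ge2$, put $\mu=\lfloor m/j\rfloor$. Then $\pi(m,j)=\mu\,\pi(m-\mu,j-1)$. All parts of $T(m-\mu,j-1)$ have size at least $\mu$, so adding $\mu$ vertices multiplies their product by at most $(1+1/\mu)^\mu<e$.

\subsection{Cliques close to a fixed clique}
Zykov symmetrization need not preserve the property of being $(K_r,t)$-intersecting. It does preserve the intersections with one fixed clique, and this turns out to be enough.

\begin{lemma}\label{lem:sym}
Let $Q$ be a clique of $G$. Call a clique \emph{counted} according to any rule that depends only on its size and its intersection with $Q$. There is a graph $G'$ on $V(G)$, in which $Q$ is still a clique, such that
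\begin{enumerate}[(i)]
\item for each clique $A'$ of $G'$ there is a clique $A$ of $G$ with $|A|=|A'|$ and $A\cap Q=A'\cap Q$;
\item $G'$ has at least as many counted cliques as $G$;
\item $G'-Q$ is complete multipartite, and vertices in the same part have the same neighborhood in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the vertices outside $Q$ into classes with equal neighborhoods. Each class is independent, and two classes are either completely joined or not joined at all. Suppose that $X$ and $Y$ are not joined, and that a vertex of $X$ lies in at least as many counted cliques as a vertex of $Y$. Give every vertex of $Y$ the neighborhood of the vertices of $X$. This preserves (i) and (ii) and reduces the number of classes. Repeating the operation gives (iii).
\end{proof}

The next lemma is the main step. The random ordering in its proof comes from Katona's proof~\cite{Katona} of the Bollob\'as set-pair inequality~\cite{Bollobas}.

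\begin{lemma}\label{lem:radius}
Let $Q$ be a maximum clique of an $n$-vertex graph $G$, let $\omega=|Q|$, and let $i\ge0$ and $k\ge1$. Suppose that every clique of size at least $\omega-i$ has at most $k$ vertices outside $Q$. Then, for $0\le j\le\omega-i$, the number of $(\omega-i)$-cliques with exactly $j$ vertices outside $Q$ is at most
\[
\binom{\omega-j}{i}N(K_j,T(n-\omega,k)).
\]
\end{lemma}

\begin{proof}
Call the cliques in question counted. By Lemma~\ref{lem:sym}, we may assume that $G$ has property (iii). Any $h$ parts of $G-Q$ have at least $h$ non-neighbors in $Q$ altogether, since otherwise there would be a clique larger than $Q$. By Hall's theorem, we can label the parts with distinct vertices of $Q$ so that each part is non-adjacent to its label.

For a counted clique $A$, let $J(A)\subset Q$ be the set of labels of the parts that meet $A$, and let $D(A):=Q\setminus(A\cup J(A))$. The sets $J(A)$, $D(A)$ and $A\cap Q$ partition $Q$ and have sizes $j$, $i$ and $\omega-i-j$. Given an ordering of $Q$, call $A$ \emph{compatible} if all of $D(A)$ precedes all of $A\cap Q$.

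\begin{claim}
For every ordering of $Q$, the compatible cliques together meet at most $k$ parts.
\end{claim}

\begin{proof}
We may assume that there is a compatible clique. Let $J^*$ be the union of the sets $J(A)$ and $B^*$ the intersection of the sets $A\cap Q$, both taken over compatible $A$. Put $D^*:=Q\setminus(J^*\cup B^*)$. Adding to $B^*$ one vertex from each part with label in $J^*$ gives a clique of size $\omega-|D^*|$ with $|J^*|$ vertices outside $Q$. So it suffices to show that $|D^*|\le i$.

Suppose that $D^*\ne\emptyset$, and let $q$ be its last element. Since $q\notin B^*$, some compatible $A$ omits $q$. Since also $q\notin J(A)$, we have $q\in D(A)$. Hence every element of $D^*$ precedes all of $A\cap Q$. As $D^*$ is disjoint from $J(A)$, we obtain $D^*\subset D(A)$.
\end{proof}

A compatible clique $A$ is determined by $A\setminus Q$, because $A\cap Q$ consists of the last $\omega-i-j$ elements of $Q\setminus J(A)$. By the claim and Theorem~\ref{thm:zykov}, each ordering therefore has at most $N(K_j,T(n-\omega,k))$ compatible cliques. A counted clique is compatible with a uniformly random ordering with probability $\binom{\omega-j}{i}^{-1}$. Taking expectations proves the lemma.
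\end{proof}

In Section~\ref{sec:AP} we need a variant in which $Q$ is not necessarily maximum.

\begin{lemma}\label{lem:hit}
Let $j\ge2$, and let $H$ be a $K_{j+1}$-free graph on at most $m$ vertices. If some clique $Q$ meets every $j$-clique, then $N(K_j,H)\le\pi(m,j-1)$.
\end{lemma}

\begin{proof}
We may assume that $H$ has a $j$-clique and has property (iii) of Lemma~\ref{lem:sym}. Let $P$ be a clique with one vertex in each part of $H-Q$. If $A,A'\subset P\cup Q$ are $j$-cliques, then
\[
((A\cup A')\cap P)\cup(A\cap A'\cap Q)\quad\text{and}\quad(A\cap A'\cap P)\cup((A\cup A')\cap Q)
\]
are cliques of total size $2j$, so both have size $j$. Iterating the first operation gives a $j$-clique whose intersection with $Q$ lies in all $j$-cliques of $H[P\cup Q]$, and hence in all $j$-cliques of $H$. This intersection is non-empty. Apply Theorem~\ref{thm:zykov} to the neighborhood of one of its vertices.
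\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}
\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $Q$ be a maximum clique, and put $\omega=r+i$ and $k=r-t-i$. We have $k\ge0$, since $K_{2r-t+1}$ contains two $r$-cliques meeting in $t-1$ vertices.

Every clique of size at least $r$ has at most $k$ vertices outside $Q$. Otherwise, as $k+1\le r$, it would contain an $r$-clique $A$ with $|A\cap Q|\le t+i-1$. Deleting $i$ vertices from $Q$, as many as possible of them from $A$, would then leave an $r$-clique meeting $A$ in fewer than $t$ vertices.

If $k=0$, then all $r$-cliques lie in $Q$ and we are done. If $k\ge1$, then Lemma~\ref{lem:radius} gives
\begin{equation}\label{eq:levels}
N(K_r,G)\le\sum_{j=0}^k\binom{\omega-j}{i}N(K_j,T(n-\omega,k))=N(K_r,G_i).
\end{equation}
To see the equality, note that deleting a maximum clique from $G_i$ leaves $T(n-\omega,k)$, and that each remaining $j$-clique has exactly $\omega-j$ common neighbors in the deleted clique.

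Now suppose that $k\ge1$ and equality holds in \eqref{eq:levels}. Then Lemma~\ref{lem:radius} is tight for every $j\le k$. The case $j=1$ shows that each vertex $x\notin Q$ has exactly one non-neighbor $\phi(x)$ in $Q$. Since $Q$ is maximum, $\phi(x)\neq\phi(y)$ for adjacent $x,y$. Hence every clique $J$ of $G-Q$ extends to the maximum clique $A_J:=J\cup(Q\setminus\phi(J))$, and so $G-Q$ is $K_{k+1}$-free. If $k\ge2$, the case $j=2$ shows that $G-Q$ has as many edges as $T(n-\omega,k)$. Thus $G-Q\cong T(n-\omega,k)$ for every $k\ge 1$.

Suppose that some part contains $x,x'$ with $\phi(x)\ne\phi(x')$. Then all $k$ parts are non-empty, so $x$ lies in a $k$-clique $J$ of $G-Q$. The maximum cliques $A_J$ and $A_{\{x'\}}$ share $\omega-k-1=t+2i-1$ vertices. Deleting disjoint sets of $i$ common vertices from them leaves two $r$-cliques meeting in $t-1$ vertices, a contradiction. So $\phi$ is constant on each part and takes different values on different parts. This means that $G\cong G_i$.
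\end{proof}

\subsection{Proof of Corollary~\ref{cor:threshold}}
\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Put $f_i=N(K_r,G_i)$ and $\mu=\lfloor(n-t)/k\rfloor$. Let $x$ be the positive root of $x^2=e(tx+k)$. We must show that $n_0=(1+o(1))kx$. Note that $x\ge\max\{et,\sqrt{ek}\}$.

By \eqref{eq:ratio}, the Tur\'an part of $G_i$ has at most
\[
\binom{k-i}{h}\mu^{-h}\pi(n-t,k-i)\le\frac{(k/\mu)^h}{h!}\left(\frac e\mu\right)^if_0
\]
cliques of size $k-i-h$. Each extends to an $r$-clique in $\binom{t+2i}{i-h}\le(t+2i)^{i-h}/(i-h)!$ ways. Summing over $0\le h\le i$ gives
\[
\frac{f_i}{f_0}\le\left(\frac e\mu\right)^i\frac{(t+k/\mu+2i)^i}{i!}\le\left(\frac e\mu\Big(t+\frac k\mu+2e\Big)\right)^i.
\]
The last step follows from the binomial theorem and $i!\ge(i/e)^l$ for $0\le l\le i$. For $i\ge1$ and $\mu\ge x+17$, the right-hand side is less than $1$. By Theorem~\ref{thm:complete}, $n_0\le t+\lceil k(x+18)\rceil$.

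Conversely, fix $\gamma\in(0,1)$, and take $\mu=\lfloor(1-\gamma)x\rfloor$ and $n=t+k\mu$. Then $f_0=\mu^k$. The parts of $T(k\mu-2,k-1)$ have sizes between $\mu$ and $\mu':=\lceil k\mu/(k-1)\rceil=(1+o(1))\mu$. Their product is at least $\mu^{k-1}(1+1/\mu')^{\mu-2}=(e-o(1))\mu^{k-1}$. Hence
\[
\frac{f_1}{f_0}\ge\frac{e-o(1)}{\mu}\left(t+2+\frac{k-1}{\mu'}\right)\ge\frac{1-o(1)}{1-\gamma}>1,
\]
and so $n_0>k\mu$ for large $k$.
\end{proof}

\section{Arithmetic progressions with difference at least two}\label{sec:AP}
In this section we prove Theorem~\ref{thm:AP}. Fix $d\ge2$. Constants in $O(\cdot)$ depend only on $d$, and $\delta>0$ is sufficiently small in terms of $d$. Let $\nu$ be a positive integer, which will eventually be $n-t$, and put
\[
m:=\lfloor\nu/d\rfloor,\qquad F_j:=\pi(m,j),\qquad\eps:=e/\lfloor m/s\rfloor.
\]
By \eqref{eq:ratio}, we have $F_{j-1}\le\eps F_j$ for $1\le j\le s$. We write $\Gamma(S)$ for the set of common neighbors of $S$.

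The \emph{distance} between sets $A,B$ of equal size is $|A\setminus B|$, and the \emph{diameter} of a uniform family is its largest distance. A uniform family is \emph{divisible} if all its distances are multiples of $d$. Thus $G$ is $(K_r,L)$-intersecting if and only if its $r$-cliques form a divisible family of diameter at most $sd$.

\subsection{Finding an approximate core}
We adapt the spread approximation method of Kupavskii and Zakharov~\cite{KZ} to symmetric differences. A non-empty family is \emph{$\kappa$-spread} if each set $Y$ is contained in at most a $\kappa^{-|Y|}$ fraction of its members.

\begin{theorem}[Alweiss--Lovett--Wu--Zhang~\cite{ALWZ}, Tao~\cite{Tao}; see {\cite[Section 2]{KZ}}]\label{thm:spread}
There is an absolute constant $C_0\ge4$ with the following property. If $\ell\ge2$ and a family of sets of size at most $\ell$ is $(C_0\log\ell)$-spread, then a uniformly random subset of the ground set contains one of its members with probability greater than $1/2$.
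\end{theorem}

Put $\kappa:=2C_0\log(2r)\ge8$ and $\Lambda:=(2\kappa)^{4d}=O(\log^{4d}r)$. Applying Theorem~\ref{thm:spread} to a random set and to its complement, we see that
\begin{equation}\label{eq:disjoint}
\text{any two $(\kappa/2)$-spread families of sets of size at most $2r$ have disjoint members.}
\end{equation}

\begin{lemma}\label{lem:center}
Let $\G$ be a non-empty divisible family of sets of size at most $r$, with diameter at most $id$. Suppose that, for $1\le v\le i$, each subfamily of diameter at most $(i-v)d$ has at most $\beta_v$ members. Then there is a set $Z$ such that $|A\sd Z|=id$ for all but at most $\sum_{v=1}^i\Lambda^v\beta_v$ members $A$.
\end{lemma}

\begin{proof}
Call a subfamily a \emph{cluster} with center $Z$ and radius $k$ if its sets $A\sd Z$ form a $\kappa$-spread family of $k$-sets. A single member is a cluster of radius $0$. In a cluster, two independent random sets $A\sd Z$ share at most $k/\kappa$ elements on average. So the diameter is at least $k/2$, and hence $k\le2r$. By \eqref{eq:disjoint}, the diameter is exactly $k$. In particular, $k\in\{0,d,\dots,id\}$.

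Fix a cluster $\mathcal K$ of maximum radius $(i-w)d$, and let $Z$ be its center. Consider any $k$ for which $\G_k:=\{A\in\G:|A\sd Z|=k\}$ is non-empty. Let $Y$ be a maximal set such that $Y\subset A\sd Z$ for at least $\kappa^{-|Y|}|\G_k|$ members $A\in \G_k$. By maximality, these members form a cluster $\mathcal K'$ with center $Z\sd Y$. Its radius is $k-|Y|=(i-v)d$ for some $v\ge w$.

By Markov's inequality, at least half of the members $A\in\mathcal K$ satisfy $|(A\sd Z)\cap Y|\le|Y|/4$, and their sets $A\sd Z$ form a $(\kappa/2)$-spread family. By \eqref{eq:disjoint}, there are $A\in\mathcal K$ and $A'\in\mathcal K'$ with $|(A\sd Z)\cap(A'\sd Z)|\le|Y|/4$. Therefore
\[
2id\ge|A\sd A'|\ge(i-w)d+(i-v)d+|Y|/2,
\]
which gives $|Y|\le4vd$.

If $v=0$, then $k=id$. If $v\ge1$, then $|\G_k|\le\kappa^{|Y|}|\mathcal K'|\le\kappa^{4vd}\beta_v$. Each $v\ge1$ arises from at most $4vd+1\le2^{4vd}$ values of $k$, and the lemma follows.
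\end{proof}

\begin{lemma}\label{lem:core}
Let $1\le j\le s$ and $0\le\tau\le r-jd$. Let $\F$ be a divisible family of $(\tau+jd)$-sets with diameter at most $jd$. Suppose that, for $1\le u\le j$, every set of size $\tau+ud$ lies in at most $F_{j-u}$ members. If $K\ge8\Lambda+4(\tau+2)$ and $K\eps\le\delta$, then
\begin{enumerate}[(a)]
\item for $1\le u\le j$, each subfamily of diameter at most $(j-u)d$ has at most $2^{u+1}F_{j-u}$ members;
\item some $\tau$-set is contained in all but at most $KF_{j-1}$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $u$, the case $u=j$ being trivial. Let $0\le u<j$ and $i=j-u$, and let $\G$ be a non-empty subfamily of diameter at most $id$. By Lemma~\ref{lem:center}, there is a set $Z$ such that $\G':=\{A\in\G:|A\sd Z|=id\}$ satisfies
\begin{equation}\label{eq:error}
|\G\setminus\G'|\le\sum_{v=1}^i\Lambda^v2^{u+v+1}F_{i-v}\le2^{u+3}\Lambda F_{i-1}\le2^uF_i.
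\end{equation}
We may assume that $\G'\neq\emptyset$. The number $a:=|Z\setminus A|$ is the same for all $A\in\G'$, because $|Z|=\tau+ud+2a$. The members of $\G'$ that omit a given element of $Z$ form a family of diameter less than $id$, hence at most $(i-1)d$. Double counting gives
\begin{equation}\label{eq:missing}
|\G'|\le\frac{|Z|}{a}\,2^{u+2}F_{i-1}\qquad\text{if }a\ge1.
\end{equation}

For (a), let $u\ge1$. By \eqref{eq:error}, it suffices to show that $|\G'|\le2^uF_i$. Grouping the members according to $A\cap Z$ gives $|\G'|\le\binom{|Z|}{a}F_i$, which settles the case $a=0$. If $a\ge1$ and $|Z|/a\le1/(4\eps)$, we use \eqref{eq:missing}. In the remaining case,
\[
\frac1{4\eps}<\frac{|Z|}a\le\tau+2+\frac{ud}a\le\frac1{8\eps}+\frac{ud}a.
\]
Hence $a<8\eps ud$ and $|Z|\le2ud$. As $\eps\le\delta$ is small, we get
\[
\binom{|Z|}{a}\le(8d)^a\Big(1+\frac1{8d}\Big)^{2ud}\le e^{u/2}\le2^u,
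\]
and (a) follows.

For (b), take $u=0$ and $\G=\F$. If $a=0$, then $Z$ is the required $\tau$-set by \eqref{eq:error}. If $a\ge1$, then $|Z|/a\le\tau+2$. So \eqref{eq:error} and \eqref{eq:missing} give $|\F|\le KF_{j-1}$, and any $\tau$-set will do.
\end{proof}

\subsection{The case $t=0$}
Let $\C_j$ be the class of graphs on at most $\nu$ vertices whose $jd$-cliques form a divisible family. Since $d\ge2$, these graphs are $K_{jd+1}$-free. Let $E_j$ be the maximum number of $jd$-cliques in a graph from $\C_j$, and put $E_0=1$. The graph $\hat T(m,j,d)$ shows that $E_j\ge F_j$.

If the $\rho$-cliques of a graph form a divisible family, then any $(\rho-id)$-set $S$ with $|\Gamma(S)|\le\nu$ lies in at most $E_i$ of them. Indeed, if $S$ is a clique and $i\ge1$, then $\Gamma(S)$ induces a graph in $\C_i$. We will verify the hypothesis of Lemma~\ref{lem:core} in this way.

Call a clique $B$ of $G\in\C_j$ \emph{regular} if the numbers $|A\cap B|$, taken over all $jd$-cliques $A$, are congruent to each other modulo $d$. The empty set and all $jd$-cliques are regular. Throughout this subsection we put $K:=8\Lambda+4(d+2)$ and assume that $K\eps\le\delta$. This holds when $\lfloor m/s\rfloor$ is at least a large multiple of $\log^{4d}r$.

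\begin{proposition}\label{prop:zero}
The following statements hold for $1\le j\le s$.
\begin{enumerate}[(i)]
\item We have $E_j=F_j$, and the $jd$-cliques of any extremal graph are those of a copy of $\hat T(m,j,d)$.
\item If $G\in\C_j$ has a regular clique meeting all $jd$-cliques, then $N(K_{jd},G)<(1-\delta)F_j$.
\end{enumerate}
\end{proposition}

As in \cite{FT,ZZ}, we aim to show that the cliques are unions of disjoint $d$-sets. Let $G\in\C_j$, and call its $jd$-cliques \emph{members}. The members containing a given $(j-1)d$-set $R$ have the form $R\cup P_1,\dots,R\cup P_h$, where the \emph{petals} $P_1,\dots,P_h$ are pairwise disjoint. Since $R$ is completely joined to every petal and $G$ is $K_{jd+1}$-free,
\begin{equation}\label{eq:petals}
\text{every clique has at most $d$ vertices in $P_1\cup\dots\cup P_h$.}
\end{equation}
A $d$-set is an \emph{atom} if it is a petal of some $R$ that has more than $d$ petals.

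A regular clique meets all petals of such an $R$ in congruent numbers of vertices, and it avoids one of them by \eqref{eq:petals}. Hence \emph{a regular clique either contains or avoids each atom}. It follows that distinct atoms are disjoint. Indeed, suppose that an atom $P\ne P_1$ meets the atom $P_1$. Then $P\subset R\cup P_1$, so $P$ meets $R$. This forces $P\subset R\cup P_2$, a contradiction.

\begin{lemma}\label{lem:exchange}
Let $2\le j\le s$, and suppose that $E_i=F_i$ for all $i<j$. Let $G\in\C_j$ have $f\ge(1-\delta)E_j$ members, and let $B$ be a regular clique. Suppose that some member is not a union of atoms. Then there is $G'\in\C_j$ with more than $f$ members, and a clique $B'$ of $G'$, such that for each member $A'$ of $G'$ there is a member $A$ of $G$ with $|A'\cap B'|=|A\cap B|$.
\end{lemma}

\begin{proof}
Write $\deg S$ for the number of members containing $S$. Let $\Delta$ be the largest degree of a vertex, and put $\theta:=KF_{j-2}$. By Lemma~\ref{lem:core}(a) with $\tau=0$, we have $\Delta\le4F_{j-1}$, and every $(d+1)$-set has degree at most $8F_{j-2}\le\theta$. By averaging and \eqref{eq:ratio}, we also have $\Delta\ge f/(\lfloor m/j\rfloor+1)\ge F_{j-1}/4$. Hence
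\[
\Delta\le\delta f\qquad\text{and}\qquad\theta\le4\delta\Delta.
\]

For a vertex $x$, apply Lemma~\ref{lem:core}(b) to the members containing $x$, with $\tau=d$ and with $j-1$ in place of $j$. This gives a $d$-set $P_x$ contained in all but at most $\theta$ of them. Call a $d$-set $P$ \emph{heavy} if $\deg P>2\theta$. If $P$ is heavy and $x\in P$, then $\deg(P\cup P_x)>\theta$, so $P=P_x$. Thus heavy sets are pairwise disjoint, and a heavy set $P$ meets at most $\deg P+d\theta$ members. Similarly, if $\deg x>3\theta$, then $\deg(P_x\cup\{x\})>2\theta$. In that case $x\in P_x$, the set $P_x$ is heavy, and $\deg P_x\ge\deg x-\theta$.

\begin{claim}\label{claim:degrees}
A heavy set that is not an atom has degree at most $(\frac d{d+1}+O(\delta))\Delta$. Moreover, some heavy atom $P^*$ is disjoint from $B$ and has degree at least $(1-O(\delta))\Delta$.
\end{claim}

\begin{proof}
Let $P$ be heavy, and put $W:=V(G)\setminus\Gamma(P)$. Replace $G[W]$ with $\lfloor|W|/d\rfloor$ disjoint $d$-cliques, each completely joined to $\Gamma(P)$. The resulting graph is in $\C_j$ and has $\lfloor|W|/d\rfloor\deg P$ members. Hence $|W|\le dE_j/\deg P+d$.

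For each member $A$, the set $(A\setminus W)\cup P$ is a clique, so $|A\cap W|\ge d$. Let $\A$ be the family of members with $|A\cap W|=d$. Double counting gives
\begin{equation}\label{eq:W}
(d+1)f-|\A|\le|W|\Delta\le(1+O(\delta))\,df\,\frac{\Delta}{\deg P}.
\end{equation}
For $A\in\A$, both $P$ and $A\cap W$ are petals of $R=A\setminus W$, and there are only $\deg P$ possible sets $R$. If $P$ is not an atom, then $|\A|\le d\deg P\le d\delta f$, and the first assertion follows from \eqref{eq:W}.

Now choose $P$ with $\deg P\ge\Delta-\theta$. Then \eqref{eq:W} gives $|W|\Delta\le(1+O(\delta))df$ and $|\A|\ge(1-O(\delta))f$. By \eqref{eq:petals}, at most $d\deg P\le d\delta f$ members of $\A$ meet $W\cap B$. Each of the others has $d$ vertices in $W\setminus B$. So some $x\in W\setminus B$ has degree at least $(1-O(\delta))\Delta$. By the first assertion, the heavy set $P^*:=P_x$ is an atom. It is not contained in $B$, so it avoids $B$.
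\end{proof}

Next we choose a $d$-set $X$, disjoint from $P^*$, that meets at most $(\frac d{d+1}+O(\delta))\Delta$ members. If some heavy set is not an atom, we take that set. Otherwise, every vertex outside the atoms has degree at most $3\theta$. There are at least $d$ such vertices, because some member is not a union of atoms, and we take any $d$ of them.

Delete all edges meeting $X$, make $X$ a clique, and join it completely to $\Gamma(P^*)\setminus X$. Call the result $G'$. Its members are the old members avoiding $X$, together with the sets $(A\setminus P^*)\cup X$ for the old members $A\supset P^*$ avoiding $X$. Since $P^*$ is an atom, $G'\in\C_j$. Since $P^*\cap B=\emptyset$, the clique $B':=B\setminus X$ has the required property. Finally, at most $d\theta$ old members contain $P^*$ and meet $X$. So we gain at least $\deg P^*-d\theta\ge(1-O(\delta))\Delta$ members, which is more than we lose.
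\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We use induction on $j$. For $j=1$ the members are pairwise disjoint, and a clique meets at most $d$ of them. Both statements follow. Now let $j\ge2$.

Suppose that all members of $G\in\C_j$ are unions of atoms. Let $H$ be the graph on the atoms in which two atoms are adjacent if they are completely joined in $G$. Then $H$ is $K_{j+1}$-free, it has at most $m$ vertices, and its $j$-cliques correspond to the members of $G$.

For (i), take an extremal $G$. By Lemma~\ref{lem:exchange} with $B=\emptyset$, all its members are unions of atoms. Applying Theorem~\ref{thm:zykov} to $H$ gives (i).

For (ii), take a counterexample $G$ with the most members, and let $B$ be its regular clique. By (i) and Lemma~\ref{lem:exchange}, all members are unions of atoms, since otherwise $(G',B')$ would be a larger counterexample. The atoms contained in $B$ form a clique of $H$ that meets every $j$-clique. By Lemma~\ref{lem:hit}, $G$ has at most $F_{j-1}\le\eps F_j$ members, a contradiction.
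\end{proof}

\subsection{Proof of Theorem~\ref{thm:AP} (1) and (3)}
\begin{proof}[Proof of Theorem~\ref{thm:AP} (1)]
Put $\nu=n-t$, so that $\lfloor m/s\rfloor=\lfloor(n-t)/(r-t)\rfloor$. If $C_d$ is large, then $K\eps\le\delta$ for $K:=8\Lambda+4(t+d+2)$, and Proposition~\ref{prop:zero} applies.

Let $G$ be an $n$-vertex $(K_r,L)$-intersecting graph with at least $F_s$ cliques of size $r$. By Proposition~\ref{prop:zero}(i), these cliques satisfy the hypothesis of Lemma~\ref{lem:core} with $\tau=t$ and $j=s$. Hence some $t$-set $T$ lies in at least $F_s-KF_{s-1}\ge(1-\delta)F_s$ of them. Note that $G[\Gamma(T)]\in\C_s$.

Suppose that some $r$-clique $B$ does not contain $T$. Every $sd$-clique $A$ of $G[\Gamma(T)]$ satisfies $|(A\cup T)\cap B|\in L$. So $|A\cap B|$ is at least $t-|T\cap B|>0$, and it is congruent to this number modulo $d$. Thus $B\cap\Gamma(T)$ is a regular clique meeting all $sd$-cliques of $G[\Gamma(T)]$, which contradicts Proposition~\ref{prop:zero}(ii). Therefore all $r$-cliques contain $T$, and Proposition~\ref{prop:zero}(i) completes the proof.
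\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP} (3)]
Take a clique $\{c_1,\dots,c_{t+2}\}$ and disjoint $(d-1)$-cliques $P_1,\dots,P_{t+2}$ outside it. Join $P_h$ to all $c_l$ with $l\ne h$. Since $d\ge3$, this graph has exactly $t+2$ maximum cliques. They have size $t+d$ and meet pairwise in $t$ vertices. Now take the join of this graph and $s-1$ further graphs, each consisting of $t+2$ disjoint $d$-cliques. The result is $(K_r,L)$-intersecting and has $n=sd(t+2)$ vertices. Its number of $r$-cliques is
\[
(t+2)^s>\Big(\frac{n-t}{sd}\Big)^s\ge\pi(\lfloor(n-t)/d\rfloor,s).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AP} (2)}
Let $d=2$ and $\nu=n-t\ge C_2(r-t)\log^8r$, and let $G$ be an $n$-vertex $(K_r,L)$-intersecting graph. For large $C_2$, Proposition~\ref{prop:zero} holds, even with $m$ replaced by any integer $m'\ge m/2$. In the proof of part (1), we compared $n-t$ with $t(r-t)$ only in order to bound $|\G'|$ in Lemma~\ref{lem:core} when $a\ge1$. For $d=2$ there is a better bound.

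\begin{lemma}\label{lem:two}
Let $1\le i\le s$ and $a,b\ge1$. Let $\G'$ be a family of $r$-cliques of $G$, each satisfying $|A\sd Z|=2i$ and $|Z\setminus A|=a$. Suppose that, for $1\le v\le i$, each subfamily of diameter at most $2(i-v)$ has at most $b2^vF_{i-v}$ members. Then $|\G'|=O(\log^2r\log(mr))\,bF_{i-1}$.
\end{lemma}

\begin{proof}
By hypothesis, for each non-empty set $Y$ with $|Y|\le 2i$,
\begin{equation}\label{eq:Y}
|\{A\in\G':Y\subset A\sd Z\}|\le b2^vF_{i-v},\qquad\text{where }v=\lceil|Y|/2\rceil.
\end{equation}
We may assume that $|\G'|>8bF_{i-1}$. Then each vertex of $Z$ is omitted by less than a quarter of the members, so $Z$ is a clique. For $x\notin Z$, let $w(x)$ be the set of its non-neighbors in $Z$. Let $U:=\{x\notin Z:w(x)\ne\emptyset\}$.

\begin{claim}\label{claim:U}
We have $|U|=O(a(m/i)\log(mr))$.
\end{claim}

\begin{proof}
Each $x\in U$ lies in $\Gamma(A\cap Z)$ for at most a quarter of the members $A$. So for at least half of the members, at least $|U|/2$ vertices of $U$ lie outside $\Gamma(A\cap Z)$. Since $|Z|\le2r$, there are at most $(2r)^a$ possibilities for $S=A\cap Z$.

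Fix such an $S$ and an $(r-2i)$-subset $S'\subset S$. The members with $A\cap Z=S$ give distinct $2i$-cliques $A\setminus S'$ in the graph induced by $(S\setminus S')\cup\Gamma(S)$. This graph has at most $\nu-|U|/2$ vertices, and its $2i$-cliques form a divisible family. Put $y:=\min\{\lfloor|U|/4\rfloor,\lfloor m/2\rfloor\}$. By Proposition~\ref{prop:zero}(i), there are at most $\pi(m-y,i)$ such members.

Duplicating a vertex in a smallest part shows that $\pi(m'+1,i)\ge(1+i/m')\pi(m',i)$. Also $F_i\le mF_{i-1}$. Therefore
\[
8F_{i-1}<|\G'|\le2(2r)^a\pi(m-y,i)\le2(2r)^ae^{-yi/(2m)}mF_{i-1}.
\]
This gives $y=O(a(m/i)\log(mr))$. As $|U|\le\nu$, we have $|U|=O(y+1)$, and the claim follows.
\end{proof}

If $A\in\G'$ and $q\in Z\setminus A$, then $q$ has at least two non-neighbors in $A$. Otherwise there would be an $r$-clique at distance $1$ from $A$. These non-neighbors lie outside $Z$, so in particular $i\ge2$. Put $\theta:=4\kappa^2bF_{i-2}$, and let $\deg x$ be the number of members of $\G'$ containing $x$.

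\begin{claim}\label{claim:one}
Each $q\in Z$ has at most one non-neighbor $x$ with $\deg x>\theta$.
\end{claim}

\begin{proof}
For such an $x$, every member $A\ni x$ has $\{x,q\}\subset A\sd Z$. By \eqref{eq:Y} and $2\eps\le\kappa^{-2}$, the sets $(A\sd Z)\setminus\{x,q\}$ with $x\in A\in\G'$ form a $\kappa$-spread family. Suppose that $x'$ is a second such vertex. Discard the sets containing $x'$ from the family of $x$, and the sets containing $x$ from the family of $x'$. Both families remain $(\kappa/2)$-spread. By \eqref{eq:disjoint}, there are members $A,A'$ with $(A\sd Z)\cap(A'\sd Z)=\{q\}$. Their distance is $2i-1$, which is odd, a contradiction.
\end{proof}

By Claim~\ref{claim:one}, for every member $A$, each of the $a$ vertices of $Z\setminus A$ has a non-neighbor $x\in A$ with $\deg x\le\theta$. Hence $a|\G'|$ is at most the sum of $|w(x)|\deg x$ over all $x\in U$ with $\deg x\le\theta$. Each term is at most $\theta$. This is clear when $|w(x)|=1$, and otherwise it follows from \eqref{eq:Y} with $Y=w(x)\cup\{x\}$. So $|\G'|\le|U|\theta/a$. Since $F_{i-2}=O(i/m)F_{i-1}$ by \eqref{eq:ratio}, Claim~\ref{claim:U} gives the stated bound.
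\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP} (2)]
Repeat the proof of Lemma~\ref{lem:core} for the $r$-cliques of $G$, with $\tau=t$ and $j=s$. Whenever $a\ge1$, bound $|\G'|$ by Lemma~\ref{lem:two} with $b=2^{u+1}$. Put $K:=8\Lambda+C'\log^2r\log(mr)$, where $C'$ is a large absolute constant. Since $m<r(\lfloor m/s\rfloor+1)$, we have $K\eps\le\delta$ for large $C_2$. We obtain $|\G'|\le2^u(K-8\Lambda)F_{i-1}\le2^uF_i$ whenever $a\ge1$. So both conclusions of Lemma~\ref{lem:core} hold with this $K$. The rest of the proof of part (1) is unchanged.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We determined $\Psi_r(n,[t,r-1])$ for all parameters, and we found the range of \eqref{eq:formula} up to a polylogarithmic factor for every other fixed common difference. Our results do not affect the bounds in \cite{ZZ} for the case where $L\cup\{r\}$ is not an arithmetic progression. We end with two questions.

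\subsection{Removing the logarithms}
The powers of $\log r$ in Theorem~\ref{thm:AP} come from Theorem~\ref{thm:spread}. For $d=2$ we know of no $n\ge r$ for which \eqref{eq:formula} fails.

\begin{question}
Is $n_0(r,L)=O_d((r-t)(t+1))$ for every fixed $d\ge3$? Does \eqref{eq:formula} hold for all $n\ge r$ when $d=2$?
\end{question}

\subsection{Non-trivial intersections}
In a graph containing $K_{r+1}$, no vertex lies in all $r$-cliques. Theorem~\ref{thm:complete} therefore solves the Hilton--Milner-type problem of \cite{ZZ} for all $n$ among such graphs. Only graphs with clique number $r$ remain.

\begin{question}
Let $G$ be an $n$-vertex $(K_r,t)$-intersecting graph with clique number $r$, in which no $t$-set lies in all $r$-cliques. Is $N(K_r,G)\le\max_{i\ge1}N(K_r,G_i)$ for every $n$?
\end{question}

\end{document}
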